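\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Short $\SL_2$-factorizations of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
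A Chevalley group with $N$ positive roots is a product of finitely many root subgroups $\SL_2$. The number of factors has been successively lowered from $5N$ to $4N$, to $3N$, and for $\SL_n$ to $2N$. We show that over an infinite field the least number is $(1+o(1))N$ as the rank grows, and that over $\mathbb{F}_q$ it lies between $\frac{q}{q+1}N$ and $(\frac{q}{q-1}+o(1))N$. For $\SL_n$ over an infinite field we reach the same asymptotics using simple roots only: the least number of factors then exceeds $N$ by at least $\frac12\lfloor n/4\rfloor$ and at most $O(n^{3/2})$. As an application of the method, a fixed mesh of $n^2/2+O(n^{3/2})$ two-mode gates on a line realizes every Gaussian unitary on $n$ modes, which is asymptotically optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{What a dimension count misses}

Let $\Phi$ be a reduced irreducible root system with $N$ positive roots, and let $G(\Phi,K)$ be the simply connected Chevalley group of type $\Phi$ over a field $K$. Each root $\alpha$ determines a subgroup $G_\alpha\cong\SL_2(K)$. An \emph{$\SL_2$-factorization} of length $m$ is an equality of sets
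\[
G(\Phi,K)=G_{\alpha_1}G_{\alpha_2}\cdots G_{\alpha_m}.
\]
The roots are fixed in advance and may not depend on the element being factored. We write $\lambda(\Phi,K)$ for the least length of a factorization, and $\lambda_s(\Phi,K)\geq\lambda(\Phi,K)$ for the least length when only simple roots are allowed.

Modulo the maximal torus, each factor supplies two parameters and the group has $2N$, so one expects $N$ factors. For compact groups this is correct: any reduced word for the longest element of the Weyl group works. Over $\mathbb{C}$ the product along such a word is therefore dense. It is not the whole group, even for $\SL_3$, because the elimination procedure that finds the factors can meet a zero pivot. The usual remedy is to write an arbitrary element as a product of two generic ones, and this doubles the length. We show that the exceptional elements cost only $o(N)$ extra factors.

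\subsection{The length problem}

Liebeck, Nikolov and Shalev \cite{LNS} studied $\SL_2$-factorizations with a view to expander graphs, and obtained length $5N$ for finite Chevalley groups. The unitriangular factorization of Vavilov, Smolensky and Sury \cite{VSS} gives $4N$. Vavilov and Kovach \cite{VK} lowered the bound to $3N$ over any field, and to $2N=n^2-n$ for $\SL_n$, even over B\'ezout rings. To our knowledge, no bound $cN$ with $c<2$ was known for groups of unbounded rank. Our first result finds the optimal constant for infinite fields, and for finite fields whose size tends to infinity.

\begin{theorem}\label{thm:A}
There is an absolute constant $C$ such that the following holds for every $\Phi$ of rank $n\geq2$.
\begin{enumerate}
\item If $K$ is infinite, then
\[
N\leq\lambda(\Phi,K)\leq N+Cn^{3/2}\sqrt{\log n}.
\]
\item For every prime power $q$,
\[
\frac{q}{q+1}\,N\leq\lambda(\Phi,\mathbb{F}_q)\leq\frac{q}{q-1}\,N+Cn^{3/2}\sqrt{\log n}.
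\]
\end{enumerate}
\end{theorem}

Since $N\geq n^2/2$, the error term is $o(N)$. The proof, in Section~\ref{sec:arbitrary}, rests on the fact that the pivots along one sweep of the elimination are the partial sums of a single sequence. One extra factor shifts all of these sums by a common scalar, so it can make $q-1$ consecutive pivots nonzero.

\subsection{Simple roots via chains of subspaces}

That argument uses roots $\varepsilon_i-\varepsilon_j$ with $i$ and $j$ far apart. With simple roots, each factor of $\SL_n$ acts on two neighbouring coordinates, and a different method is needed. The leading term turns out to be the same, although the dimension count is now off by at least a linear amount.

\begin{theorem}\label{thm:B}
There is an absolute constant $C$ such that, for every infinite field $K$ and every $n\geq2$,
\[
\binom n2+\frac12\Big\lfloor\frac n4\Big\rfloor\leq\lambda_s(A_{n-1},K)\leq\binom n2+Cn^{3/2}.
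\]
\end{theorem}

We view a factorization as a path between two chains of nondegenerate subspaces. After a cheap preparation, each chain can be brought in about $n^2/8$ steps to one passing through a half-dimensional subspace, in such a way that the two subspaces agree up to codimension $O(\sqrt n)$. This leaves two problems of half the size.

\subsection{Gaussian circuits}

The same proof applies to $\Sp_{2n}$, with factors $\Sp_4$ acting on neighbouring hyperbolic planes. Over $\mathbb{R}$ these factors are the two-mode gates of Gaussian quantum optics. Zhong et al.\ \cite{Z} recently showed that a triangular mesh of $\binom n2$ such gates realizes a generic symplectic matrix, though not every one. The Bloch--Messiah decomposition \cite{Br} together with two Reck meshes \cite{RZBB} realizes every matrix with $n(n-1)$ gates. We halve this number.

\begin{theorem}\label{thm:C}
There is a fixed sequence of $\binom n2+O(n^{3/2})$ pairs of neighbouring modes such that every element of $\Sp_{2n}(\mathbb{R})$ is a product of two-mode gates on these pairs and one layer of single-mode gates. Any such sequence has length at least $\binom n2$.
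\end{theorem}

\subsection{What remains open}

For a fixed finite field we do not determine the limit of $\lambda/N$ within the interval given by Theorem~\ref{thm:A}. We do not treat $\lambda_s$ in types $B$, $C$ and $D$, and we do not know the order of the second term in Theorem~\ref{thm:B}.

\subsection{Related work}

Factorizations of generic elements along reduced words are described by Fomin and Zelevinsky \cite{FZ}. The use of a permutation network to put pivots in place is a standard device of exact linear algebra, see \cite{Wi}. Our recursion, including the use of a perfect matching to choose the two halves, is modelled on the Bene\v s--Waksman network \cite{Be,Wa}. Lemma~\ref{lem:pfaffian} is a linear relative of Petersen's $2$-factor theorem. Its proof uses a Pfaffian identity from \cite{DW}, in the manner of Geelen's exchange property for jump systems, see \cite{Mu}. The lower bound in Theorem~\ref{thm:B} uses the brick manifolds of Escobar \cite{Es}.

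\section{Words of roots}\label{sec:words}

This section fixes notation and proves the lower bounds in Theorem~\ref{thm:A}. All implied constants in the paper are absolute, and intervals such as $[1,k]$ and $(k,n]$ consist of integers.

\subsection{Covering words}

Let $\Gamma$ be the group of $K$-points of a split connected reductive group with root system $\Phi$, and let $T$ be the group of $K$-points of a split maximal torus. We also write $G_\alpha$ for the image of $\SL_2(K)$ in $\Gamma$.

\begin{definition}
For a word of roots $\w=(\alpha_1,\dots,\alpha_m)$, put $\langle\w\rangle=TG_{\alpha_1}\cdots G_{\alpha_m}$. We say that $\w$ \emph{covers} $\Gamma$ if $\langle\w\rangle=\Gamma$.
\end{definition}

The torus normalizes every $G_\alpha$. Hence concatenating words multiplies the corresponding sets, and reversing a word inverts its set.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
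\item Some word of length $3N$ covers $\Gamma$.
\item If $\w$ covers $\Gamma$, then the list of simple roots followed by $\w$ gives an $\SL_2$-factorization of $G(\Phi,K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from the Bruhat decomposition, cf.\ \cite{VK}. The maximal unipotent subgroup lies in $\prod_{\alpha>0}G_\alpha$, and every element of the Weyl group has a representative in the product along a reduced word for the longest element.

(2) Let $\pi\colon G(\Phi,K)\to\Gamma$ be the natural homomorphism. Given $g\in G(\Phi,K)$, there is $g'\in G_{\alpha_1}\cdots G_{\alpha_m}$ with $\pi(gg'^{-1})\in T$. Then $gg'^{-1}$ lies in the maximal torus of $G(\Phi,K)$. This torus is the product of the groups $\alpha^\vee(K^\times)\subseteq G_\alpha$ over the simple roots.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:lower}
If a word of length $m$ covers $\Gamma$, then $m\geq N$ when $K$ is infinite, and $m\geq qN/(q+1)$ when $K=\mathbb{F}_q$.
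\end{lemma}

\begin{proof}
Each set $\langle\w\rangle$ is a union of cosets of $T$, and appending $\alpha$ multiplies it by the group $TG_\alpha$. Over the algebraic closure this raises the dimension by at most $2$. If $K$ is infinite then $\Gamma$ is Zariski dense, so $\dim T+2m\geq\dim T+2N$.

Over $\mathbb{F}_q$ we have $[TG_\alpha:T]=q^2+q$ and $[\Gamma:T]\geq q^{2N}$, so $m\log(q^2+q)\geq2N\log q$. Finally,
\[
\log(q^2+q)\leq2\log q+1/q\leq2(1+1/q)\log q.\qedhere
\]
\end{proof}

\section{Arbitrary roots}\label{sec:arbitrary}

In this section we prove the upper bounds in Theorem~\ref{thm:A}. Put $\kappa=1$ if $K$ is infinite and $\kappa=q/(q-1)$ if $K=\mathbb{F}_q$. The group $\GL_n$ acts on $U=K^n$, with basis $e_1,\dots,e_n$, and on $U^*$, with dual basis $f_1,\dots,f_n$. One letter $\varepsilon_i-\varepsilon_j$ lets us apply any element of $\GL_2$ to the coordinates $i$ and $j$.

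\subsection{Two coordinates}

\begin{lemma}\label{lem:two}
Let $v\in K^2$ and $\varphi\in(K^2)^*$ be nonzero.
\begin{itemize}
\item[(a)] If $\varphi(v)\neq0$, some element of $\GL_2$ makes $v_2=\varphi_2=0$.
\item[(b)] For every $\tau\in K$, some element of $\GL_2$ makes $v_1\varphi_1=\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
The orbit of $(v,\varphi)$ is determined by $s=\varphi(v)$. Indeed, it contains $(e_1,sf_1)$ if $s\neq0$, and $(e_1,f_2)$ if $s=0$. This gives (a), and also (b) when $s=\tau=0$. In the other cases of (b), use the representative $(e_1+e_2,\ \tau f_1+(s-\tau)f_2)$.
\end{proof}

\subsection{Concentrating vectors and covectors}

We use the Bene\v s--Waksman network \cite{Be,Wa}: if $M$ is a power of two, there is a sequence of $O(M\log M)$ transpositions such that every permutation of $M$ letters is the product of a subsequence.

\begin{proposition}\label{prop:concentrate}
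Let $k$ be a power of two and let $n\geq4k$. There is a word $\w$ for $\GL_n$, of length at most
\[
\kappa kn+O\big(k^2+n\log(4k)\big),
\]
with the following property. For all subspaces $X\subseteq U$ and $Y\subseteq U^*$ of dimension at most $k$, some element of $\langle\w\rangle$ carries $X$ into $\langle e_1,\dots,e_{2k}\rangle$ and $Y$ into $\langle f_1,\dots,f_{2k}\rangle$.
\end{proposition}

\begin{proof}
Enlarge $X$ and $Y$ to dimension $k$. We proceed in three steps. The pairs of coordinates used will not depend on $X$ and $Y$.

\smallskip
\emph{Step 1.} Mark $k$ coordinates onto which $X$ projects isomorphically, and $k$ coordinates onto which $Y$ does. Cover $(2k,n]$ by at most $n/(2k)$ sets of size $2k$. For each of these sets in turn, use a permutation network on its union with $[1,2k]$ to move all the marked coordinates of that union into $[1,2k]$. This takes $O(n\log(4k))$ letters. Afterwards the projections $X_0$ and $Y_0$ of $X$ and $Y$ to the first $2k$ coordinates have dimension $k$.

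\smallskip
\emph{Step 2.} Choose bases $v^1,\dots,v^k$ of $X$ and $\varphi^1,\dots,\varphi^k$ of $Y$ whose projections $v_0^a$, $\varphi_0^a$ have a diagonal pairing matrix, with $\rho$ ones followed by zeros. We build a basis of $K^{2k}$ as follows.
\begin{itemize}
\item For $a\leq k$, the vector numbered $a$ is $v_0^a$.
\item For $\rho<a\leq k$, the vector numbered $k+a$ is one on which each $\varphi_0^b$ takes the value $\delta_{ab}$.
\item The vectors numbered $k+1,\dots,k+\rho$ complete $v_0^{\rho+1},\dots,v_0^k$ to a basis of the annihilator of $Y_0$.
\end{itemize}
By Lemma~\ref{lem:basic}(1), a fixed word of length $O(k^2)$ carries this basis to the standard one. Then $v_0^a=e_a$ and $\varphi_0^a\in\{f_a,f_{k+a}\}$. So $v^a$ and $\varphi^a$ are both nonzero on the pair of coordinates $\Pi_a=\{a,k+a\}$, and both vanish on $\Pi_b$ for $b\neq a$.

\smallskip
\emph{Step 3.} For $a=1,\dots,k$ we perform a sweep that clears $v=v^a$ and $\varphi=\varphi^a$ from $(2k,n]$, using only the coordinates in $\Pi_a\cup(2k,n]$. Earlier sweeps have not touched $\Pi_a$, so $v$ and $\varphi$ are nonzero there.

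Divide $(2k,n]$ into $\lceil(n-2k)/(q-1)\rceil$ groups of at most $q-1$ coordinates, or keep it as a single group if $K$ is infinite. For a group $j_1,\dots,j_l$, choose $\tau\in K$ such that
\[
\tau+v_{j_1}\varphi_{j_1}+\dots+v_{j_p}\varphi_{j_p}\neq0\qquad(1\leq p\leq l).
\]
This excludes at most $l<|K|$ values. Apply Lemma~\ref{lem:two}(b) on $\Pi_a$ to make $v_a\varphi_a=\tau$. Then apply Lemma~\ref{lem:two}(a) on $\{a,j_1\},\dots,\{a,j_l\}$ in turn; the pairings that occur are exactly the displayed sums. The group is now cleared, and $v_a\varphi_a\neq0$, so we can go on to the next group. The sweep takes at most $\kappa(n-2k)+1\leq\kappa n$ letters.

At the end of its sweep, the pair $v^a,\varphi^a$ vanishes on $(2k,n]$, and it still vanishes on $\Pi_b$ for $b>a$. Later sweeps therefore leave it unchanged.
\end{proof}

\subsection{Classical groups}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
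The lower bounds are Lemma~\ref{lem:lower}. By Lemma~\ref{lem:basic} the exceptional types are absorbed in the constant $C$, and it suffices to find short covering words for
\[
\Gamma=\GL_n,\quad\SO_{2n+1},\quad\Sp_{2n},\quad\SO_{2n}.
\]
Each of these acts on $V=U\oplus U^*\oplus V_0$, where $\dim V_0=1$ for $\SO_{2n+1}$ and $V_0=0$ otherwise. Each contains $\GL(U)$, with the same torus and with roots $\varepsilon_i-\varepsilon_j$. For $I\subseteq[1,n]$, let $V_I=V_0+\langle e_i,f_i:i\in I\rangle$, and let $\Gamma_I\subseteq\Gamma$ be the group of the same kind acting on $V_I$. Put $\theta=1$ for $\GL_n$ and $\theta=2$ otherwise, so that $N=\theta n^2/2+O(n)$.

Let $k$ be a power of two with $6k\leq n$. For $g\in\Gamma$ put $P=g\langle e_1,\dots,e_k\rangle$ and $Q=g\langle f_1,\dots,f_k\rangle$. We claim that $\theta$ applications of Proposition~\ref{prop:concentrate} carry $P+Q$ into $V_{[1,4k]}$. For $\GL_n$, take $X=P$ and $Y=Q$. For the other groups, first take $X$ and $Y$ to be the projections of $P$ to $U$ and $U^*$. This carries $P$ into $V_{[1,2k]}$. Then apply the proposition on the coordinates $(2k,n]$ to the projections of the image of $Q$. This fixes $V_{[1,2k]}$ and proves the claim.

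By Witt's theorem, an element of $\Gamma_{[1,4k]}$ now sends the images of the hyperbolic pairs $(ge_i,gf_i)$, $i\leq k$, to $(e_i,f_i)$. In the orthogonal case we correct the determinant, or the Dickson invariant, by exchanging $e_{4k}$ and $f_{4k}$ if necessary. An element of $\Gamma$ fixing these $k$ pairs lies in $\Gamma_{(k,n]}$. Using Lemma~\ref{lem:basic}(1) for $\Gamma_{[1,4k]}$, we obtain
\[
\Gamma=\langle\w\rangle\,\Gamma_{(k,n]}\quad\text{with $\w$ of length at most }\theta\kappa kn+O\big(k^2+n\log(4k)\big).
\]
Repeat with the same $k$ until fewer than $6k$ coordinates remain, and finish with Lemma~\ref{lem:basic}(1). There are at most $n/k$ rounds, so the total length is at most
\[
\frac{\theta\kappa n^2}{2}+O\Big(kn+k^2+\frac{n^2\log(4k)}{k}\Big).
\]
This bound also holds when $6k>n$, with no rounds. Taking $\sqrt{n\log n}\leq k<2\sqrt{n\log n}$ gives the theorem.
\end{proof}

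\section{Chains of regular subspaces}\label{sec:chains}

We now turn to factors acting on neighbouring coordinates. This section sets up a model that treats $\GL_n$ and $\Sp_{2n}$ together, and proves the lower bound in Theorem~\ref{thm:B}. From here on \textbf{the field $K$ is infinite}.

\subsection{Definition}

Let $H$ be a vector space of dimension $2n$ with a nondegenerate alternating form $\omega$. We fix a decomposition $H=\bigoplus_\epsilon H^\epsilon$ and an integer $r$ in one of two ways.
\begin{itemize}
\item In the \emph{linear case}, $H=H^+\oplus H^-$ is a sum of two Lagrangians, and $r=1$.
\item In the \emph{symplectic case}, there is only one summand, and $r=2$.
\end{itemize}
The group $\Gamma$ of isometries preserving each summand is $\GL_n(K)$ or $\Sp_{2n}(K)$ respectively.

All subspaces of $H$ will be homogeneous: $X=\bigoplus X^\epsilon$ with $X^\epsilon\subseteq H^\epsilon$. Sums, intersections and orthogonal complements preserve this property. Call $X$ \emph{regular} if $\omega|_X$ is nondegenerate. Then $\dim X=2x$ and $\dim X^\epsilon=rx$ for some integer $x$, the \emph{size} of $X$. We use three elementary facts.
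\begin{itemize}
\item A regular subspace is an orthogonal sum of regular planes.
\item If $\rank\omega|_W\geq2x$, then $W$ contains a regular subspace of size $x$.
\item Passing to a subspace of codimension $c$ lowers the rank of $\omega$ by at most $2c$.
\end{itemize}

\begin{definition}
A \emph{chain} is a sequence $0=A_0\subset A_1\subset\dots\subset A_n=H$ with $A_x$ regular of size $x$. A \emph{move at position $x$}, where $0<x<n$, replaces a chain by any chain that agrees with it away from $x$, possibly by itself. A word $(x_1,\dots,x_m)$ \emph{connects} $A$ to $B$ if successive moves at these positions lead from $A$ to $B$. It is \emph{universal} if it connects any two chains. We write $s(n)$ for the least length of a universal word.
\end{definition}

The group $\Gamma$ is transitive on chains. Fix a chain $S$, and let $L_x$ be the stabilizer of all its members other than $S_x$. A move at $x$ leads from $gS$ to $g'S$ exactly when $g'\in gL_x$. Therefore
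\begin{equation}\label{eq:dictionary}
(x_1,\dots,x_m)\text{ is universal}\iff\Gamma=L_{x_1}\cdots L_{x_m}.
\end{equation}
In the linear case $L_x=TG_{\varepsilon_x-\varepsilon_{x+1}}$, so Lemma~\ref{lem:basic}(2) gives
\begin{equation}\label{eq:compare}
s(n)\leq\lambda_s(A_{n-1},K)\leq s(n)+n-1.
\end{equation}

The part of a chain between two members $C\subset C'$ is the same thing as a chain in the regular space $C'\cap C^\perp$, so words for smaller sizes can be applied to parts of a chain. Taking orthogonal complements sends chains to chains and exchanges the positions $x$ and $n-x$.

\begin{example}
Take the linear case with $n=3$ and dual bases $e_i\in H^+$, $f_i\in H^-$. Choose chains with
\[
A_2=\langle e_3,f_3\rangle^\perp,\qquad B_2=\langle e_3+e_1,\ f_3+f_2\rangle^\perp.
\]
Then $A_2\cap B_2=\langle e_1,f_2\rangle$ is isotropic. If $(1,2,1)$ connected $A$ to $B$, the regular plane produced by the first move would lie in this intersection. So this reduced word is not universal.
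\end{example}

\subsection{Two sweeps}

\begin{lemma}\label{lem:sweeps}
Let $A$ be a chain and let $C\subset H$ be regular of size $n-1$. The word
\[
(1,2,\dots,n-1,\ 1,2,\dots,n-1)
\]
connects $A$ to a chain containing $C$.
\end{lemma}

\begin{proof}
Choose in each $H^\epsilon$ a complete flag $R_0^\epsilon\supset R_1^\epsilon\supset\cdots$, indexed by codimension. For a subspace $W$ with $\rank\omega|_W\geq2x$, put
\[
W[x]=\bigoplus_\epsilon W^\epsilon\cap R^\epsilon_{\dim W^\epsilon-rx}.
\]
That $W[x]$ be regular of size $x$ is an open condition on the flags. It is nonempty, because any regular subspace of $W$ of size $x$ equals $W[x]$ for suitable flags. As $K$ is infinite, we may assume that it holds for the finitely many pairs $(W,x)$ used below. Comparing indices shows that
\begin{equation}\label{eq:nested}
W[x]\subseteq W'[x+1]\quad\text{if }W\subseteq W'\text{ and }\dim W'^\epsilon\leq\dim W^\epsilon+r\text{ for all }\epsilon.
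\end{equation}

The form has rank at least $2(x+2)-4=2x$ on $A_{x+2}\cap C$. We may therefore define
\[
A'_x=A_{x+1}[x]\quad(x\leq n-1),\qquad A''_x=(A_{x+2}\cap C)[x]\quad(x\leq n-2),\qquad A''_{n-1}=C,
\]
and $A'_n=A''_n=H$. By \eqref{eq:nested} these are chains, and $A''_x\subset A'_{x+1}$. Also $A'_x\subset A_{x+1}$. Hence the first sweep can replace $A_1,\dots,A_{n-1}$ by $A'_1,\dots,A'_{n-1}$ one at a time, and the second sweep can then replace $A'$ by $A''$.
\end{proof}

\begin{corollary}\label{cor:repair}
\begin{enumerate}
\item For $0\leq m\leq n$ there is a word of length at most $2mn$ that, for every chain $A$ and every regular $C$ of size $n-m$, connects $A$ to a chain containing $C$.
\item We have $s(n)\leq n^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $B$ be a chain. Apply Lemma~\ref{lem:sweeps} to $B_{n-1}\subset H$, then to $B_{n-2}\subset B_{n-1}$, and so on. For (1), choose $B$ through $C$ and stop after $m$ applications. For (2), continue to the end, which takes $n(n-1)$ moves.
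\end{proof}

\subsection{A linear excess}

\begin{proposition}\label{prop:excess}
In the linear case, $s(n)\geq\binom n2+\frac12\lfloor n/4\rfloor$.
\end{proposition}

\begin{proof}
Fix a universal word $(x_t)$ of length $\binom n2+c$. Let $M$ be an $n\times n$ matrix whose leading and trailing principal minors are all nonzero. Choose bases $p_i^\pm$ of $H^\pm$ with $\omega(p_i^+,p_j^-)=M_{ij}$, and put $H_I=\langle p_i^+,p_i^-:i\in I\rangle$. Then $A_a=H_{[1,a]}$ and $B_b=H_{(n-b,n]}$ are chains.

Let $\mathcal{B}$ be the variety of sequences of complete flags in $n$-space that go from the standard flag to the opposite flag, and whose $t$-th step changes at most the member of dimension $x_t$. A sequence of moves from $A$ to $B$ gives two points of $\mathcal{B}$, one from $H^+$ and one from $H^-$. In particular $\mathcal{B}$ is nonempty, so the word contains a reduced word for the longest permutation. For such a word, $\mathcal{B}$ is irreducible of dimension $c$ by \cite[Theorem 20]{Es}.

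The reduced subword gives a point of $\mathcal{B}$ consisting of coordinate flags. Put $x=\lfloor n/2\rfloor$ and $k=\lfloor n/4\rfloor$. The index set of the $x$-dimensional member passes from $[1,x]$ to $(n-x,n]$ by exchanging one element at a time. So at some step $t$ it is a set $I$ with $|I\cap[1,x]|=k$. Both $t$ and $I$ can be chosen from the word alone. Every initial or final segment $J$ of $[1,n]$ satisfies
\begin{equation}\label{eq:far}
|I\setminus J|\geq k\ \text{ if }|J|\leq x,\qquad|J\setminus I|\geq k\ \text{ if }|J|\geq x.
\end{equation}

We claim that $M$ can be chosen with $\rank M_{I,I}\leq x-k$. Matrices satisfying this inequality form the image of an affine space under a polynomial map, so it suffices to treat each minor $\det M_{J,J}$ separately. By \eqref{eq:far} there is $I'\subseteq I$ with $|I'|=k$ and $|I'\cap J|\leq|J\setminus I|$. Take the permutation of $J$ that exchanges the elements of $I'\cap J$ with distinct elements of $J\setminus I$ and fixes the rest, and extend its matrix by zero. Then $\det M_{J,J}=\pm1$, and the rows of $M_{I,I}$ indexed by $I'$ vanish. This proves the claim.

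Let $Z$ be the image of $\mathcal{B}$ in the Grassmannian under the map recording the $x$-dimensional member at step $t$. It is irreducible, of dimension at most $c$, and stable under the diagonal torus. It contains the coordinate subspace of $I$. In the affine chart centred there, a point is an $x\times(n-x)$ matrix. A matrix of rank $\rho$ has $\rho$ nonzero entries in distinct rows and columns, so its torus orbit has dimension at least $\rho$. Hence $\rho\leq c$ on $Z$. It follows that every point of $Z$ meets the coordinate subspace of $I$ in dimension at least $x-c$: this closed condition holds in the chart, which is dense in $Z$.

Now let $F$ be the member of size $x$ at step $t$ of a sequence of moves from $A$ to $B$. We have shown that $F^\pm\cap H_I^\pm$ has codimension at most $c$ in $F^\pm$. The pairing between $F^+$ and $F^-$ has rank $x$, so $x\leq\rank M_{I,I}+2c\leq x-k+2c$.
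\end{proof}

\section{Halving}\label{sec:halving}

Here we prove the following result, in both the linear and the symplectic case.

\begin{theorem}\label{thm:main}
We have $s(n)\leq\binom n2+O(n^{3/2})$.
\end{theorem}

Fix an integer $\ell\geq1$, which will be about $\sqrt n$, and put
\[
h=\lfloor n/2\rfloor,\qquad d=4\lceil h/\ell\rceil+1.
\]
A \emph{strip} is one of the intervals $(2c\ell,2(c+1)\ell]$, $c\geq0$.

\subsection{Sorting within strips}

Any two flags in a vector space have a common adapted basis. Thus, given chains $A$ and $B$, each $H^\epsilon$ has a basis whose elements $p$ carry levels $\alpha(p),\beta(p)\in[1,n]$ such that
\[
(A_a\cap B_b)^\epsilon=\langle p:\alpha(p)\leq a,\ \beta(p)\leq b\rangle.
\]
Each of $\alpha$ and $\beta$ takes every value exactly $r$ times on this basis.

\begin{definition}
The pair $(A,B)$ is \emph{sorted} if there are adapted bases such that, for all basis vectors $p,p'$ of the same $H^\epsilon$:
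\begin{itemize}
\item if $\alpha(p)<\alpha(p')$ lie in the same strip, then $\beta(p)\geq\beta(p')$;
\item if $\beta(p)<\beta(p')$ lie in the same strip, then $\alpha(p)\geq\alpha(p')$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:sort}
Any two chains can be made into a sorted pair without changing their members of size divisible by $2\ell$.
\end{lemma}

\begin{proof}
Among the pairs with the prescribed members, choose $(A,B)$ minimizing $\sum_{a,b}\dim(A_a\cap B_b)$. Suppose that the first condition fails. Then it fails for consecutive levels: there are $p,p'$ with $\alpha(p)=a$, $\alpha(p')=a+1$ and $\beta(p)<\beta(p')$, where $2\ell\nmid a$.

In the basis of $A_a$, replace $p$ by $p+\tau p'$. The resulting subspace is regular for $\tau=0$, hence for some $\tau\neq0$, and we get a new chain. An adapted basis for the new pair contains $p+\tau p'$ with levels $(a,\beta(p'))$ and $p$ with levels $(a+1,\beta(p))$, in place of $p$ and $p'$. So $\dim(A_a\cap B_b)$ drops by one for $\beta(p)\leq b<\beta(p')$, and the other dimensions are unchanged. This contradicts minimality. The second condition is symmetric.
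\end{proof}

\subsection{Choosing half of a basis}

For an alternating matrix, write $\Pf(I)$ for the Pfaffian of the principal submatrix on $I$. If $I_1$ and $I_2$ have odd cardinality, then by \cite{DW}
\[
\sum_{u'\in I_1\sd I_2}\pm\Pf(I_1\sd\{u'\})\Pf(I_2\sd\{u'\})=0
\]
with suitable signs, where $\sd$ denotes symmetric difference. Taking $I_1=I\sd\{u\}$ and $I_2=I'\sd\{u\}$ gives the following exchange property.
\begin{itemize}
\item[(E)] If $\Pf(I)\Pf(I')\neq0$ and $u\in I\sd I'$, then there is $u'\neq u$ in $I\sd I'$ such that $\Pf(I\sd\{u,u'\})\Pf(I'\sd\{u,u'\})\neq0$.
\end{itemize}

\begin{lemma}\label{lem:pfaffian}
Let $X=X_1\oplus\dots\oplus X_m$ be regular, with $\dim X_l^\epsilon=2r$ for all $l$ and $\epsilon$. The summands need not be regular or orthogonal. Put $X_0=0$. Then one can choose $r$ vectors in each $X_{l-1}^\epsilon+X_l^\epsilon$, $1\leq l\leq m$, so that together they form a basis of a regular subspace.
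\end{lemma}

\begin{proof}
Call the spaces $X_l^\epsilon$ blocks, and index them by $b=(l,\epsilon)$. Let $\mathcal{J}$ be the set of vectors $y=(y_b)$ for which there are subspaces of the blocks, of dimensions $y_b$, whose sum is regular. Choose a generic ordered basis of each block. Then, for every $y\in\mathcal{J}$, the set $I(y)$ consisting of the first $y_b$ basis vectors of each block spans a regular subspace.

Let $z=(r,\dots,r)$ and
\[
\mathcal{D}=\{\delta:z+\delta\in\mathcal{J}\text{ and }z-\delta\in\mathcal{J}\}.
\]
This set contains $z$. Take $\delta\in\mathcal{D}$ with $\sum|\delta_b|$ minimal, and suppose that $\delta_b\neq0$. Apply (E) to the Gram matrix of the chosen basis, with $I=I(z+\delta)$, $I'=I(z-\delta)$ and $u$ in block $b$. We obtain a block $b'$ with $\delta_{b'}\neq0$ and
\[
\delta-\sgn(\delta_b)\mathbf{1}_b-\sgn(\delta_{b'})\mathbf{1}_{b'}\in\mathcal{D},
\]
where $\mathbf{1}_b$ is a unit vector. Minimality forces $b'=b$ and $|\delta_b|=1$. Thus every entry of a minimizer lies in $\{0,\pm1\}$, and changing the sign of any one entry gives another minimizer.

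In the linear case, a regular subspace has parts of equal dimension in $H^+$ and $H^-$. So $\sum_l\delta_{l,+}=\sum_l\delta_{l,-}$ for all $\delta\in\mathcal{D}$. A single change of sign would violate this. Hence $\delta=0$, and $I(z)$ is the required basis.

In the symplectic case, a regular subspace has even dimension, so $\delta$ has an even number of nonzero entries. Give them the signs $+,-,+,-,\dots$ in order of increasing $l$, and put $y=z+\delta$. Then $y_1+\dots+y_l\in\{2l,2l+1\}$ for all $l$, and the full sum is $2m$. List $I(y)$ block by block. The vectors numbered $2l-1$ and $2l$ lie in $X_{l-1}+X_l$, as required.
\end{proof}

\subsection{Two nearly equal halves}

\begin{proposition}\label{prop:halves}
There is a word of length $h(h+1)/2$ with the following property. For every sorted pair $(A,B)$ there are regular subspaces $E$ and $E'$ of size $h$ such that
\begin{itemize}
\item the word connects $A$ to a chain containing $E$, and $B$ to a chain containing $E'$;
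\item $\dim(E\cap E')\geq2h-2d$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a matching.} Fix $\epsilon$. For $1\leq i,j\leq\lceil n/2\rceil$, consider the sets of basis vectors of $H^\epsilon$
\[
P_i^\epsilon=\{p:\alpha(p)\in\{2i-1,2i\}\},\qquad Q_j^\epsilon=\{p:\beta(p)\in\{2j-1,2j\}\}.
\]
Form a bipartite multigraph with one edge from $i$ to $j$ for each element of $P_i^\epsilon\cap Q_j^\epsilon$. If $n$ is odd, add $r$ edges between the two last vertices. The graph is $2r$-regular, so it has a perfect matching.

Call an index $i$ \emph{good} if $i+2\leq h$ and the levels $2i-1,\dots,2i+4$ lie in one strip. At most $2\lceil h/\ell\rceil$ of the indices $1,\dots,h$ fail to be good. Hence at least $h-d$ matched pairs $(i,j)$ consist of two good indices.

For such a pair there is $p\in P_i^\epsilon\cap Q_j^\epsilon$. Since $(A,B)$ is sorted, the elements of $P_{i+1}^\epsilon\cup P_{i+2}^\epsilon$ have $\beta\leq\beta(p)\leq2j$, and the elements of $Q_{j+1}^\epsilon\cup Q_{j+2}^\epsilon$ have $\alpha\leq\alpha(p)\leq2i$. So all four sets lie in the space
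\[
W_{i+2}^\epsilon=W'^\epsilon_{j+2}:=(A_{2i+4}\cap B_{2j+4})^\epsilon.
\]
We say that the indices $i+2$ and $j+2$ are \emph{linked}. For the remaining indices in $[1,h]$, put $W_i^\epsilon=A_{2i}^\epsilon$ and $W'^\epsilon_j=B_{2j}^\epsilon$. With $P_0^\epsilon=Q_0^\epsilon=\emptyset$, we have for all $i,j\in[1,h]$
\begin{equation}\label{eq:windows}
P_{i-1}^\epsilon\cup P_i^\epsilon\subseteq W_i^\epsilon\subseteq A_{2i}^\epsilon,\qquad Q_{j-1}^\epsilon\cup Q_j^\epsilon\subseteq W'^\epsilon_j\subseteq B_{2j}^\epsilon.
\end{equation}

\smallskip
\emph{Step 2: generic vectors.} Choose $r$ vectors in each $W_i^\epsilon$ and in each $W'^\epsilon_j$, using the same vectors for linked indices. These choices form an affine space. Let $E_i\subseteq A_{2i}$ be the span of the vectors chosen in $W_1^\epsilon,\dots,W_i^\epsilon$ for all $\epsilon$, and define $E'_j\subseteq B_{2j}$ in the same way. We claim that, for a generic choice,
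\begin{equation}\label{eq:faces}
F(j,i):=A_{2j}+E_i\ \text{ is regular of size }i+j\qquad(0\leq j\leq i\leq h).
\end{equation}

For $i=j$ we have $F(j,j)=A_{2j}$. For $j<i$, the space $F(j,i)$ is spanned by a basis of $A_{2j}$ and the $2(i-j)$ vectors with indices in $(j,i]$. We must show that their Gram determinant does not vanish identically. Let $X=A_{2i}\cap A_{2j}^\perp$, and let $X_l$ be the orthogonal projection to $X$ of the span of $\bigcup_\epsilon P_{j+l}^\epsilon$, for $1\leq l\leq i-j$. Then $X=\bigoplus X_l$ satisfies the hypotheses of Lemma~\ref{lem:pfaffian}. By \eqref{eq:windows}, the vectors supplied by that lemma lift to the spaces $W_{j+l}^\epsilon$, and for these lifts the determinant is nonzero. This proves the claim.

The same argument applies to $B_{2j}+E'_i$. Each of these finitely many conditions holds on a nonempty open subset of the same affine space, so one choice satisfies them all. Put $E=E_h$ and $E'=E'_h$. The chosen vectors form bases of $E$ and $E'$, and at least $2(h-d)$ of them are shared.

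\smallskip
\emph{Step 3: the moves.} In round $t=1,\dots,h$, place $F(j,j+t)$ at position $2j+t$, for $j=0,\dots,h-t$. At that moment the two neighbouring members are $F(j,j+t-1)$ and $F(j+1,j+t)$: they were placed in the previous round, or belong to $A$ if $t=1$. Since
\[
F(j,j+t-1)\subset F(j,j+t)\subset F(j+1,j+t),
\]
this is a move by \eqref{eq:faces}. There are $h(h+1)/2$ moves, and the last one places $F(0,h)=E$. The same word takes $B$ to a chain containing $E'$.
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\ell=\lceil\sqrt n\,\rceil$ and $m=2d=O(\sqrt n)$. By Corollary~\ref{cor:repair}(2) we may assume that $n$ is large, so that $m\leq h$. Given two chains, apply the following three words to each of them.

\begin{enumerate}
\item By Lemma~\ref{lem:sort} and Corollary~\ref{cor:repair}(2), a universal word in each strip makes the pair sorted. This takes at most $\lceil n/(2\ell)\rceil(2\ell)^2=O(n^{3/2})$ moves.

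\item The word of Proposition~\ref{prop:halves} leads to chains through $E$ and $E'$ respectively.

\item The space $E\cap E'$ has codimension at most $2d$ in $E$, so it contains a regular subspace $C$ of size $h-m$. Likewise $E^\perp\cap E'^\perp$ has codimension at most $2d$ in $E^\perp$, so it contains a regular subspace $C'$ of size $n-h-m$. For the first chain, apply Corollary~\ref{cor:repair}(1) to $C\subset E$ and, after taking orthogonal complements, to $C'\subset E^\perp$. Do the same for the second chain with $E'$. After at most $2mn=O(n^{3/2})$ moves, each chain contains both $C$ and $C'^\perp$.
\end{enumerate}

The common members $C\subset C'^\perp$ cut the two resulting chains into parts of sizes $h-m$, $2m$ and $n-h-m$. Universal words for these three sizes connect one chain to the other. We then run (1)--(3) backwards to reach the second original chain. None of the words used depends on the chains, so
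\[
s(n)\leq s(h-m)+s(n-h-m)+s(2m)+h(h+1)+O(n^{3/2}).
\]

Put $\xi(n)=s(n)-\binom n2$. We have $s(2m)=O(n)$ and $h(h+1)\leq h(n-h)+n$, while
\[
\binom h2+\binom{n-h}2+h(n-h)=\binom n2.
\]
Therefore
\[
\xi(n)\leq\xi(h-m)+\xi(n-h-m)+C_1n^{3/2}
\]
for an absolute constant $C_1$. Both arguments on the right are at most $n/2$. By induction, $\xi(n)\leq C_2n^{3/2}$ for any $C_2\geq C_1/(1-2^{-1/2})$ that is large enough for the small values of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Combine \eqref{eq:compare} with Proposition~\ref{prop:excess} and the linear case of Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
For fixed $n$, the existence of a universal word of a given length is a first-order statement about $K$. Our bounds hold in every infinite field. By the compactness theorem, Theorems~\ref{thm:B} and~\ref{thm:main} also hold over all finite fields that are large enough in terms of $n$.
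\end{remark}

\section{Application to Gaussian optics}\label{sec:optics}

We finish by reading the symplectic case as a statement about circuits. Up to a displacement and a phase, a Gaussian unitary on $n$ modes is an element of $\Sp_{2n}(\mathbb{R})$. The modes form an ordered orthogonal decomposition of $\mathbb{R}^{2n}$ into regular planes, that is, a chain. Its stabilizer $D=\SL_2(\mathbb{R})^n$ consists of the layers of single-mode gates. A two-mode gate on the modes $x,x+1$ is an element of the corresponding copy $\Sigma_x$ of $\Sp_4(\mathbb{R})$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The group $D$ normalizes $\Sigma_x$, and $L_x=D\Sigma_x$. By \eqref{eq:dictionary}, a word $(x_1,\dots,x_m)$ is universal exactly when
\[
\Sp_{2n}(\mathbb{R})=D\,\Sigma_{x_1}\cdots\Sigma_{x_m}.
\]
Theorem~\ref{thm:main} provides such a word of length $\binom n2+O(n^{3/2})$. Conversely, $\dim D=3n$ and $\dim L_x=3n+4$, so the product has dimension at most $3n+4m$. This must be at least $2n^2+n$, which gives $m\geq\binom n2$.
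\end{proof}

\end{document}
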